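# The sum of the k largest eigenvalues of a graph: exact answers for k = 3, 7 and 23

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\tau_k$ be the best constant in the inequality $\lambda_1+\dots+\lambda_k\le\tau_k n$ for graphs of order $n$. Until now it was known only for $k\le2$. We prove that

$$\tau_3=\frac{9+\sqrt5+2\sqrt{35}}{18},\qquad \tau_7=\frac{47}{27},\qquad \tau_{23}=\frac{779}{275}.$$

For all large $n$, the extremal graphs are blow-ups of the pentagonal wheel, the Schläfli graph and the complement of the McLaughlin graph, respectively. For every $k\ge7$ we prove a new upper bound on $\tau_k$, which is attained if and only if $\mathbb R^k$ contains $\binom{k+1}2$ equiangular lines.

## 1. Introduction

Let $\lambda_1\ge\dots\ge\lambda_n$ be the adjacency eigenvalues of a graph $G$ of order $n\ge k$, and put $S_k(G)=\lambda_1+\dots+\lambda_k$.

A *blow-up* of a graph $\Gamma$ replaces each vertex by a clique and each edge by a complete bipartite graph. If the cliques have sizes $p_in$, the eigenvalues of $(A(G)+I)/n$ are those of

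$$\big(\sqrt{p_ip_j}\,(A(\Gamma)+I)_{ij}\big)_{i,j},\tag{1}$$

together with zeros. It follows that

$$\tau_k:=\lim_{n\to\infty}\max_{|G|=n}\frac{S_k(G)}n=\sup_G\frac{S_k(G)+k}{|G|}.$$

### Previous results

Mohar [12] proved that $\tau_k\le(1+\sqrt k)/2$. Refinements depending on the inertia of $G$ appear in [4, 17]. Nikiforov [13] lists the determination of $\max S_k$ as an open problem.

Ebrahimi, Mohar, Nikiforov and Ahmady [7] conjectured that $\tau_2=8/7$, and Kumar, Liu, Monterde, Pragada and Tait [10] proved this. Huang and Wei [8] then found the exact maximum of $S_2$ for each order. Paulin [14] determined the limiting regions of the normalized pairs $(\lambda_1,\lambda_2)$ and $(\lambda_2,\lambda_3)$. To our knowledge, no value of $\tau_k$ with $k\ge3$ was known.

The best general bound we can extract from the literature comes from the maximal projection constant $\gamma(k)$. The reduction of Sivashankar, Tang and Wakhare [16] readily gives $\tau_k\le(1+\gamma(k))/2$. The bound on $\gamma(k)$ of Deręgowska and Lewandowska [6] then yields

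$$\tau_k\le1+\frac{k-1}{2(k+1)}\big(\sqrt{k+2}-1\big).\tag{2}$$

This is not sharp even for $k=2$, where it gives $7/6$. For $k=3$ it gives $1.3090\ldots$.

### New results

Let $\Gamma_3=K_1\vee C_5$ be the pentagonal wheel. Let $\Gamma_7$ be the Schläfli graph and $\Gamma_{23}$ the complement of the McLaughlin graph. These two are the unique strongly regular graphs with parameters $(27,16,10,8)$ and $(275,162,105,81)$ [2].

**Theorem 1.** *Every graph of order $n\ge3$ satisfies*

$$\lambda_1+\lambda_2+\lambda_3\le\frac{9+\sqrt5+2\sqrt{35}}{18}\,n-3.$$

*The coefficient $1.281568\ldots$ is equal to $\tau_3$.*

**Theorem 2.** *For $k\ge7$, every graph of order $n\ge k$ satisfies $S_k(G)\le T_kn-k$, where*

$$T_k=1+\frac{(k-2)(k+1)}{2(k-1)(k+2)}\big(\sqrt{k+2}-1\big).$$

*Moreover, $\tau_k=T_k$ if and only if $\mathbb R^k$ contains $\binom{k+1}2$ equiangular lines. In particular,*

$$S_7(G)\le\tfrac{47}{27}n-7,\qquad S_{23}(G)\le\tfrac{779}{275}n-23,$$

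*with equality exactly for the blow-ups of $\Gamma_7$ and $\Gamma_{23}$ with equal parts.*

The bound $T_k$ is strictly smaller than (2) for every $k\ge7$.

**Theorem 3.** *For $k\in\{3,7,23\}$ we have $\max_{|G|=n}S_k(G)=\tau_kn-k-O(1/n)$. For all large $n$, every graph attaining the maximum is a blow-up of $\Gamma_k$. For $k=7,23$ its parts have asymptotically equal sizes. For $k=3$ each of the five rim parts has size $\frac1{18}(1+5/\sqrt7+o(1))\,n$.*

### Method

We pass to an energy problem on a hemisphere and bound $|t|$ above by a quartic. The use of a quartic majorant goes back to König and Tomczak-Jaegermann [9]; see also [6, 16]. In our problem the optimal configurations have a distinguished axis, so the quartic is not even and its negative Gegenbauer terms cannot be discarded.

For $k=3$ the optimal vectors also have two different lengths. We handle this by applying Bessel's inequality to a nonlinear vector field, and then expanding in Fourier modes about the axis, in the spirit of Bachoc and Vallentin [1].

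Every decimal approximation below stands for an explicitly defined algebraic number and is correct to within one unit in the last place. Approximations are used only to check inequalities that have room to spare. All the equalities we need are proved exactly.

## 2. A problem on the hemisphere

Write $t^+=\max(t,0)$. Call a random vector $X\in\mathbb R^k$ *admissible* if $\mathbb E XX^{\mathsf T}\preceq I$. With $X'$ an independent copy of $X$, put

$$\mathcal E(X)=\mathbb E(X\cdot X')^+=\tfrac12\,\mathbb E|X\cdot X'|+\tfrac12|\mathbb EX|^2.\tag{3}$$

Given $G$, let $M=A(G)+I$. Form the $n\times k$ matrix whose columns are orthonormal eigenvectors for the $k$ largest eigenvalues, and let $x_1,\dots,x_n$ be its rows multiplied by $\sqrt n$. If $X_G$ is a uniformly random $x_i$, then $\mathbb EX_GX_G^{\mathsf T}=I$ and

$$\frac{S_k(G)+k}{n}=\frac1{n^2}\sum_{i,j}M_{ij}\,x_i\cdot x_j\le\mathcal E(X_G).\tag{4}$$

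Conversely, Ky Fan's principle says that for any vectors with $\frac1n\sum x_ix_i^{\mathsf T}=I$,

$$\frac{S_k(G)+k}{n}\ge\frac1{n^2}\sum_{i,j}M_{ij}\,x_i\cdot x_j.\tag{5}$$

The admissible laws form a weakly compact set. Since $\mathbb E(X\cdot X')^2\le k$, uniform integrability shows that $\mathcal E$ is continuous on this set. Hence $\mathcal E$ has a maximizer.

Call an admissible $X$ *aligned* if there is a unit vector $e$ with $\mathbb EX\in\mathbb R_{\ge0}e$ and $X\cdot e\ge0$ almost surely. **Every maximizer is aligned.** Indeed, choose $e$ with $\mathbb EX=|\mathbb EX|e$, and replace $X$ by $-X$ on the event $X\cdot e<0$. This preserves admissibility and the first term of (3). It strictly increases the second term unless the event is null.

For aligned $X$, define a measure $\nu$ on the hemisphere $\{|u|=1,\ u\cdot e\ge0\}$ by

$$\int\phi\,d\nu=\mathbb E\big[|X|\,\phi(X/|X|)\big].$$

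For $u,u'$ in the hemisphere we always write

$$t=u\cdot u',\qquad z=u\cdot e,\qquad z'=u'\cdot e,\qquad u_\perp=u-ze.$$

For a kernel $K(u,u')$, put $\mathcal I(K)=\iint K\,d\nu\,d\nu$. Then

$$\mathcal E(X)=\mathcal I(t^+),\qquad \int u_\perp\,d\nu=0.\tag{6}$$

**Lemma 4 (Bessel's inequality).** *Let $v$ be a continuous map from the hemisphere to the unit ball of $\mathbb R^k$, and let $C=\int v(u)u^{\mathsf T}d\nu$. Then*

$$\mathcal I\big(t\;v(u)\cdot v(u')\big)=\|C\|_F^2\le1.$$

*If equality holds, then $|CX|=1$ almost surely.*

*Proof.* Put $V=v(X/|X|)$, with $V=0$ when $X=0$. Then $C=\mathbb EVX^{\mathsf T}$, and admissibility gives

$$0\le\mathbb E|V-CX|^2\le\mathbb E|V|^2-\|C\|_F^2\le1-\|C\|_F^2.$$

Equality forces $V=CX$ and $|V|=1$ almost surely. ∎

### The quartic majorant

Put $s=\sqrt{k+2}$. Given a height $z_0\in(0,1)$, write $\delta=z-z_0$ and $\delta'=z'-z_0$, and set

$$\varepsilon=\frac{sz_0^2-1/s}{1-z_0^2},\qquad H=s+\varepsilon,\qquad c=\frac{1-(s+2)\varepsilon}{2(s+1)^2}.$$

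Our choices of $z_0$ will satisfy $0<\varepsilon<1/(s+2)$, so that $c>0$. With $\xi=Ht-\varepsilon$, define

$$P(t)=\frac1H\left[\frac{1+\xi^2}2+\frac\varepsilon2\,\xi(3-\xi^2)-c(\xi^2-1)^2\right].$$

**Lemma 5.** *We have $P(t)\ge|t|$ on $[-1,1]$. For two unit vectors $u=z_0e+\sqrt{1-z_0^2}\,w$ and $u'=z_0e+\sqrt{1-z_0^2}\,w'$ at height $z_0$, equality holds if and only if*

$$w\cdot w'\in\Big\{1,\ \frac1{s+1},\ -\frac1{s-1}\Big\}.\tag{7}$$

*In these three cases $t$ is positive, positive and negative, respectively.*

*Proof.* Here $-s-2\varepsilon\le\xi\le s$, and

$$H(P-t)=(\xi-1)^2(s-\xi)\Big[\tfrac\varepsilon2+c(\xi+s+2)\Big],$$

$$H(P+t)=(\xi+1)^2\Big[\tfrac12+\tfrac\varepsilon2(2-\xi)-c(\xi-1)^2\Big].$$

The first bracket is positive. The second is concave in $\xi$. It is positive at $\xi=s$ because $P(1)=1$. It is positive at $\xi=-s-2\varepsilon$ because

$$2c(s+1+2\varepsilon)^2=\big(1-(s+2)\varepsilon\big)\Big(1+\frac{2\varepsilon}{s+1}\Big)^2<1.$$

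So $P\ge|t|$, with equality exactly when $\xi\in\{s,1,-1\}$. At height $z_0$ we have $\xi=(1+(s^2-1)\,w\cdot w')/s$, which gives (7). The signs follow from $t=(\xi+\varepsilon)/H$. ∎

## 3. Proof of Theorem 2

Let $k\ge7$ and $z_0=k^{-1/2}$. Then $\varepsilon=2/(s(k-1))$ and $(s+2)\varepsilon\le5/9$. Let $\sigma$ be the uniform probability measure on the unit vectors of height $z_0$.

### 3.1. The coefficients

Expansion gives $P=a_0+a_1t+a_2t^2-a_3t^3-a_4t^4$, where

$$a_0=\frac{(\frac12-c)(1-\varepsilon^2)^2}{H},\qquad a_1=\varepsilon\Big(\tfrac12-4c-(\tfrac32-4c)\varepsilon^2\Big),$$

$$a_2=H\Big(\tfrac12+2c+(\tfrac32-6c)\varepsilon^2\Big),\qquad a_3=\varepsilon(\tfrac12-4c)H^2,\qquad a_4=cH^3.$$

All five are positive, since $\varepsilon\le1/9$ and $c<1/32$.

The Gegenbauer polynomials

$$g_3(t)=t^3-\frac{3t}{k+2},\qquad g_4(t)=t^4-\frac{6t^2}{k+4}+\frac3{(k+2)(k+4)}$$

define positive semidefinite kernels on $S^{k-1}$ [15]. They satisfy the classical product formula

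$$\int g_l(u\cdot u')\,d\sigma(u')=g_l(z)g_l(z_0)/g_l(1).$$

Put $N=a_3g_3+a_4g_4$. Then

$$P(t)+t=q_0+Bt+q_2t^2-N(t),\tag{8}$$

where

$$q_0=a_0+\frac{3a_4}{(k+2)(k+4)},\qquad B=1+a_1-\frac{3a_3}{k+2},\qquad q_2=a_2-\frac{6a_4}{k+4}.$$

Since $H^2<k+4$, we have $q_2>H(\frac12-6c)>0$. By the product formula,

$$F(z):=-\sqrt k\int N(u\cdot u')\,d\sigma(u')=b_3g_3(z)+b_4g_4(z),$$

where

$$b_3=\frac{2a_3}k,\qquad b_4=\frac{2(k+4)a_4}{k^{3/2}(k+1)}.$$

Finally put

$$\eta=k\iint N\,d\sigma\,d\sigma=-\sqrt k\,F(z_0)=\frac{2(k-1)}{k(k+2)}(b_3+z_0b_4),\qquad A=kq_0-\eta.$$

**Lemma 6.** $A+B+q_2=k\iint(P+t)\,d\sigma\,d\sigma=2T_k$.

*Proof.* The first equality follows from (8), since $\int u\,d\sigma=z_0e$ and $\int uu^{\mathsf T}d\sigma=I/k$.

Let $r$ be the inner product of two independent uniform points of $S^{k-2}$. Its odd moments vanish, $\mathbb Er^2=1/(k-1)$, and $\mathbb Er^4=3/(k^2-1)$. The polynomial

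$$J(r)=(k+1)r^2+2r-1$$

has roots $1/(s+1)$ and $-1/(s-1)$, and

$$\mathbb EJ=\mathbb E[rJ]=\mathbb E[r^2J]=\frac2{k-1}.$$

So $(1-r)J(r)$ is orthogonal to all linear polynomials. Interpolation at the three nodes (7) therefore gives a quadrature rule that is exact in degree at most 4. Integrating the Lagrange polynomial of the negative node shows that its weight is

$$\frac{(s+2)(s-1)^3}{2s^2(k-1)}.$$

Now $P-t$ vanishes at the two positive nodes. At the negative node,

$$k(P-t)=-2kt=\frac{2(s-2)(s+1)}{s-1}.$$

Hence

$$k\iint(P+t)\,d\sigma\,d\sigma=2+\frac{(s^2-4)(s^2-1)(s-1)}{s^2(k-1)}=2T_k.\qquad∎$$

**Lemma 7.** *For all $k\ge7$ we have $b_3+b_4<0.2$, $\eta<0.039$, $A>1.12$ and $B>0.88$. Also $|F'(z_0)|<0.001$ for $k=7$, and $|F'(z_0)|<0.036$ for $k\ge8$.*

*Proof.* The bound on $\eta$ follows from the bound on $b_3+b_4$. For the two smallest cases, substitution gives:

| $k$ | $b_3$ | $b_4$ | $A$ | $B$ |
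|---|---|---|---|---|
| 7 | 0.1366 | 0.0621 | 1.1251 | 0.8881 |
| 8 | 0.1048 | 0.0625 | 1.2563 | 0.9128 |

For $k\ge9$ we have $\varepsilon<0.076$, $H/s\le45/44$ and $c<\frac1{2(s+1)^2}<0.027$. Therefore

$$a_3<\Big(\frac{45}{44}\Big)^2\frac s{k-1}<0.434,$$

$$b_4<\Big(\frac{45}{44}\Big)^3\frac{k+4}{k+1}\Big(\frac{k+2}k\Big)^{3/2}\frac1{(s+1)^2}<0.101,$$

since both middle expressions decrease with $k$. It follows that $b_3<0.097$ and $B>1-3(0.434)/11>0.88$. Also

$$A>ka_0-\eta>\frac{44}{45}\cdot\frac9{\sqrt{11}}\cdot0.473\,(1-0.076^2)^2-0.039>1.2.$$

Finally,

$$F'(z_0)=\frac{6}{k(k+2)}\,b_3-\frac{8(k-2)}{k^{3/2}(k+4)}\,b_4.$$

For $k=7$ this is $0.0008$. For $k\ge8$, both fractions are less than $0.18$. ∎

### 3.2. The main estimate

Let $X$ be aligned, with $\mathcal E(X)\ge T_k-0.001$. Put

$$m_0=\frac{\mathbb E|X|}{\sqrt k}=\int z_0\,d\nu,\qquad m_1=\mathbb E[X\cdot e]=\int z\,d\nu,$$

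$$D=A(1-m_0)+B(1-m_1).$$

Admissibility gives $m_0,m_1\le1$, so $D\ge0$. We shall prove that

$$2\mathcal E(X)\le2T_k-\mathcal I(P-|t|)-0.01\,m_0D.\tag{9}$$

By (8) and Lemma 4 with $v(u)=u$,

$$2\mathcal E(X)+\mathcal I(P-|t|)=\mathcal I(P+t)\le kq_0m_0^2+Bm_1^2+q_2-\mathcal I(N).\tag{10}$$

Since $\mathcal I(N)\ge0$, Lemma 6 gives $B(1-m_1^2)\le\eta+0.002$. Hence $m_1>0.97$, and in particular $m_0>0$.

Next apply the positive semidefiniteness of $N$ to the signed measure $\nu-m_0\sqrt k\,\sigma$. This gives

$$\mathcal I(N)\ge\eta m_0^2-2m_0\int\big(F(z)-F(z_0)\big)\,d\nu.\tag{11}$$

We bound the last integral in terms of $D$. The remainders of $g_3$ and $g_4$ after their linear Taylor polynomials at $z_0$ are

$$(z+2z_0)\delta^2\qquad\text{and}\qquad\Big(z^2+2zz_0+\frac3k-\frac6{k+4}\Big)\delta^2.$$

On $[0,1]$ both are at most $(1+2z_0)\delta^2$. Also $|\int\delta\,d\nu|=|m_1-m_0|\le D/0.88$. Thus

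$$\int\big(F(z)-F(z_0)\big)\,d\nu\le\frac{|F'(z_0)|}{0.88}\,D+0.2(1+2z_0)\int\delta^2d\nu.\tag{12}$$

Put

$$h(z)=\sqrt{0.56z_0^2+0.44z^2},\qquad \bar h(z)=0.56z_0+0.44z.$$

Cauchy–Schwarz and admissibility give $\int h\,d\nu\le1$. Since $h^2-\bar h^2=0.2464\,\delta^2$, Lemma 7 gives

$$D\ge2\Big(1-\int\bar h\,d\nu\Big)\ge2\int(h-\bar h)\,d\nu\ge\frac{0.4928}{h(1)+\bar h(1)}\int\delta^2d\nu.$$

So $\int\delta^2d\nu\le2.786D$ for $k=7$, and $\int\delta^2d\nu\le2.744D$ for $k\ge8$.

The right side of (12) is therefore at most $(0.0012+0.9785)D$ for $k=7$, and at most $(0.041+0.937)D$ for $k\ge8$. In both cases it is at most $0.98D$. Combining this with (10), (11) and Lemma 6,

$$2T_k-\mathcal I(P+t)\ge A(1-m_0^2)+B(1-m_1^2)-1.96\,m_0D.$$

Both $1+m_0$ and $1+m_1$ are at least $1.97m_0$. This proves (9).

Every maximizer is aligned, so $\max\mathcal E\le T_k$. By (4), $S_k(G)\le T_kn-k$.

For later use, note that $\mathcal I(\delta^2+\delta'^2)\le6\sqrt k\,m_0D$. Thus (9) implies

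$$2\mathcal E(X)\le2T_k-\mathcal I(Z),\qquad Z:=P(t)-|t|+\frac{\delta^2+\delta'^2}{600\sqrt k}\ge0.\tag{13}$$

### 3.3. Equality

Put $m=\binom{k+1}2-1=(k-1)(k+2)/2$. We use the following classical facts.

- There are at most $m+1$ equiangular lines in $\mathbb R^k$ (Gerzon's bound). If there are $m+1$, the cosine of their angle is $1/s$ [11].
- A set of $m$ unit vectors in $\mathbb R^{k-1}$ with only two inner products between distinct vectors is a spherical 4-design, and each inner product defines a strongly regular graph [5]. For $k=7,23$, the larger inner product defines $\Gamma_k$ [2, 5].

Suppose that $\mathcal E(X)=T_k$. Then $X$ is a maximizer, and (9) forces $m_0=m_1=1$. So $|X|=\sqrt k$ and $X\cdot e=1$ almost surely, and $\mathbb EXX^{\mathsf T}=I$. Thus $X=e+\sqrt{k-1}\,W$, where $W$ is a unit vector in $e^\perp$ with mean zero and covariance $I/(k-1)$.

By (9) and Lemma 5, all inner products on the support of $W$ lie in (7). The vectors $s^{-1}e+\sqrt{1-s^{-2}}\,w$, for $w$ in this support, together with $e$, therefore span distinct equiangular lines. So $W$ takes at most $m$ values. If their probabilities are $p_i$, then

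$$(k+2)\sum_ip_i^2=\mathbb EJ(W\cdot W')=\frac2{k-1}.$$

Thus $\sum p_i^2=1/m$, so $W$ is uniform on exactly $m$ points. We obtain $\binom{k+1}2$ equiangular lines. By (4), this applies whenever $\tau_k=T_k$.

Conversely, suppose that $\binom{k+1}2$ equiangular lines exist. Choose a unit vector $e$ on one of them. Orient the others so that they have inner product $1/s$ with $e$, and normalize their projections on $e^\perp$. This gives $m$ unit vectors $w_i$ satisfying (7), and these form a 4-design.

Put $y_i=e+\sqrt{k-1}\,w_i$, and let $Y$ be uniform on these points. Then $\mathbb EYY^{\mathsf T}=I$. Lemmas 5 and 6 and the design property give $\mathcal E(Y)=T_k$. Join distinct $i,j$ when $y_i\cdot y_j>0$. By (5), this graph and its blow-ups with equal parts attain $S_k=T_kn-k$.

The required systems of 28 and 276 lines exist for $k=7,23$ [11]. In these cases the maximizer of $\mathcal E$ is unique up to an orthogonal transformation, because $\Gamma_k$ determines its Gram matrix.

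Finally, if $S_k(G)=T_kn-k$, then $X_G$ is this maximizer. Equality in (4) forces $M_{ij}=1$ exactly when $x_i\cdot x_j>0$. So $G$ is a blow-up of $\Gamma_k$ with equal parts. This proves Theorem 2. ∎

## 4. Proof of Theorem 1

In this section $k=3$, $e=(1,0,0)$ and $\tau=(9+\sqrt5+2\sqrt{35})/18$.

### 4.1. The weighted wheel

Give each rim vertex of $\Gamma_3$ weight $p$, and give the hub weight $1-5p$. The matrix (1) has the double eigenvalue $\theta=\frac{1+\sqrt5}2p$. Its largest eigenvalue $\mu$ satisfies $\mu^2-(1-2p)\mu-2p(1-5p)=0$, that is,

$$\Big(\mu+p-\frac12\Big)^2+\Big(3p-\frac16\Big)^2=\frac5{18}.$$

By Cauchy–Schwarz,

$$\mu+2\theta=\frac12+\frac{\sqrt5}{18}+\Big(\mu+p-\frac12\Big)+\frac{\sqrt5}3\Big(3p-\frac16\Big)\le\tau,$$

with equality at

$$p=\frac1{18}\Big(1+\frac5{\sqrt7}\Big),\qquad \mu=\frac12+\frac12\sqrt{\frac57}-p.$$

Fix these values. Blow-ups show that $\tau_3\ge\tau$.

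Write the positive unit eigenvector for $\mu$ as $(\sqrt{1-5p}\,\alpha,\sqrt p\,\beta,\dots,\sqrt p\,\beta)$, and put $\rho=\sqrt{2/(5p)}$. Let $Y$ take the values

$$y_0=(\alpha,0,0),\qquad y_j=\Big(\beta,\ \rho\cos\frac{2\pi j}5,\ \rho\sin\frac{2\pi j}5\Big)\quad(1\le j\le5)$$

with probabilities $1-5p,p,\dots,p$. Then $\mathbb EYY^{\mathsf T}=I$.

First-order perturbation gives $d\mu/dp=5\mu(\beta^2-\alpha^2)$, while $2\,d\theta/dp=5\theta\rho^2$. Since $p$ maximizes $\mu+2\theta$, we get $\mu\alpha^2=\mu\beta^2+\theta\rho^2$. Averaging over $Y$ shows that the common value is $\tau$. Numerically,

$$\alpha^2=1.681779,\qquad\beta^2=0.832452,\qquad\rho^2=2.491503.$$

So $y_i\cdot y_j$ is positive when $i,j$ are equal or adjacent, and negative otherwise. With $\Lambda=\operatorname{diag}(\mu,\theta,\theta)$, we therefore have

$$\mathbb E\big[\mathbf 1_{y_i\cdot Y>0}\,Y\big]=\Lambda y_i,\qquad y_i^{\mathsf T}\Lambda y_i=\tau.\tag{14}$$

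In particular $\mathcal E(Y)=\tau$. Let $\nu_*$ be the hemisphere measure of $Y$, and put $u_i=y_i/|y_i|$. We apply Lemma 5 at the height of the rim:

$$z_0=\frac\beta{\sqrt{\beta^2+\rho^2}}=0.500440,\qquad \varepsilon=0.150472.$$

### 4.2. A majorant that is exact on the wheel

The quartic $P$ is exact on pairs of rim points, but not on hub–rim pairs. We now correct it.

Let $R(t)=(P(t)-t)/(1-t)$, a cubic that is nonnegative on $[-1,1]$. Let $\ell$ be its tangent line at $t=z_0$. Then

$$\ell(t)=0.034956\,t-0.017173,$$

$$R(t)-\ell(t)=(t-z_0)^2(0.840010+0.235319\,t)\ge0\quad\text{on }[-1,1].$$

Define

$$\chi(z)=1-\frac{\delta^2}{(1-z_0)^2},\qquad \Omega=(1-z)(1-z')(\delta^2+\delta'^2),$$

$$Q(u,u')=2t+(1-t)\big(R(t)-\ell(t)\big)+\chi(z)\chi(z')(1-t)\ell(t).$$

**Lemma 8.** *We have $Q\ge2t^+$ when $\chi(z)\chi(z')\ge0$, and $Q+0.01\,\Omega\ge2t^+$ on the whole hemisphere. Moreover, $Q=2t^+$ at every pair $(u_i,u_j)$.*

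*Proof.* Put $\lambda=\chi(z)\chi(z')$, so $\lambda\le1$. If $t\le0$, then $\ell(t)<0$, and

$$Q=P+t-(1-\lambda)(1-t)\ell\ge0.$$

If $t\ge0$ and $\lambda\ge0$, then

$$Q-2t=(1-t)\big[(1-\lambda)(R-\ell)+\lambda R\big]\ge0.$$

Suppose that $t\ge0$ and $\lambda<0$, say $\chi(z)<0$. Then $0\le z<2z_0-1<0.001$. Hence

$$|\chi(z)|<0.004,\qquad 0<\chi(z')\le4.01(1-z'),\qquad \Omega\ge0.24(1-z').$$

Since $(1-t)\ell(t)<0.003$, we get $Q-2t\ge-10^{-4}(1-z')\ge-0.01\,\Omega$.

For two rim points, $\lambda=1$ and $Q=P+t$, so Lemma 5 gives equality. For a pair containing the hub, $\lambda=0$ and $t\in\{z_0,1\}$, so $Q=2t$. ∎

In terms of the Legendre polynomials $L_l$,

$$Q=\sum_{l=0}^4d_lL_l(t)+\chi(z)\chi(z')\sum_{l=0}^2h_lL_l(t),\tag{15}$$

where

$$(d_0,\dots,d_4)=(0.625408,\ 0.786313,\ 0.789731,\ -0.147666,\ -0.053787),$$

$$(h_0,h_1,h_2)=(-0.028825,\ 0.052129,\ -0.023304).$$

### 4.3. The vector field

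Let $v(u)=f(z)e+\omega(z)u_\perp$, where

$$\omega(z)=\sqrt{\theta(\beta^2+\rho^2)/\tau}-\delta/4=0.820824-\delta/4.$$

Here $f$ is the quadratic determined by three conditions: $f(1)=1$, $f(z_0)=\beta/\alpha$, and $|v|^2=f^2+(1-z^2)\omega^2$ has derivative zero at $z_0$. Numerically,

$$f(z)=0.703550+0.697869\,\delta-0.209080\,\delta^2.$$

By construction,

$$v(u_i)=\tau^{-1/2}\Lambda^{1/2}y_i,\tag{16}$$

which is a unit vector by (14). So the quartic $1-|v|^2$ vanishes at $z=1$ and doubly at $z_0$. Its constant and leading coefficients give

$$1-|v|^2=(1-z)\,\delta^2\,(0.0561-0.0188z)\ge0\qquad(0\le z\le1).$$

Thus Lemma 4 applies to $v$.

### 4.4. The key inequality

Define

$$\mathcal K(u,u')=2\tau\,t\;v(u)\cdot v(u')-Q(u,u').$$

**Proposition 9.** *For every aligned $X$, we have $\mathcal I(\mathcal K)\ge0.2\,\mathcal I(\Omega)$.*

*Proof.* Write $u=(z,r\cos\vartheta,r\sin\vartheta)$ with $r=\sqrt{1-z^2}$, and put $\varphi=\vartheta-\vartheta'$. For a function $g$, let $[g]$ denote the kernel $g(z)g(z')$. The addition theorem for Legendre polynomials reads

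$$L_l(t)=[L_l]+2\sum_{j=1}^l\frac{(l-j)!}{(l+j)!}\,[L_l^{(j)}]\,(rr')^j\cos j\varphi,$$

where $L_l^{(j)}$ is the $j$th derivative. Also

$$2t\;v(u)\cdot v(u')=2[zf]+[(1-z^2)\omega]+2\big([f]+[z\omega]\big)rr'\cos\varphi+[\omega](rr')^2\cos2\varphi.$$

Hence $\mathcal K=\sum_{j=0}^4\mathcal K_j(z,z')\,(rr')^j\cos j\varphi$ for polynomial kernels $\mathcal K_j$. We treat each mode using

$$\mathcal I\big([g](rr')^j\cos j\varphi\big)=\Big|\int g(z)\,r^j\exp(\mathrm ij\vartheta)\,d\nu\Big|^2.\tag{17}$$

**Modes 3 and 4.** These contribute nonnegatively, since $d_3,d_4<0$.

**Mode 2.** Discard the nonnegative contributions of $d_4$ and $h_2$. What remains of $\mathcal K_2$ is

$$\tau[\omega]-\tfrac34d_2[1]-\tfrac{15}4d_3[z].$$

In the basis $1,z$, its matrix is

$$\begin{pmatrix}0.554&-0.303\\-0.303&0.634\end{pmatrix}\succ0.\tag{18}$$

**Mode 1.** Again discard the contributions of $d_4$ and $h_2$. What remains is

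$$2\tau\big([f]+[z\omega]\big)-d_1[1]-3d_2[z]-\tfrac38d_3[5z^2-1]-h_1[\chi].$$

By (6), adding a constant to $g$ does not change (17) when $j=1$. So we may delete the constant term inside each bracket. In the basis $z,z^2$, the resulting matrix is

$$\begin{pmatrix}1.195&-0.255\\-0.255&0.820\end{pmatrix}\succ0.$$

**Mode 0.** Use the basis $N_0=1$ and $N_j=(z-1)\delta^{j-1}$ for $1\le j\le4$. By (15), $\mathcal K_0$ is the weighted sum of the following ten kernels $[g]$. The weights are $2\tau$, $\tau$, the $-d_l$ and the $-h_l$. The last five columns are the coordinates of $g$.

| $g$ | weight | $N_0$ | $N_1$ | $N_2$ | $N_3$ | $N_4$ |
|---|---|---|---|---|---|---|
| $zf$ | 2.563136 | 1 | 1.296972 | 0.488790 | −0.209080 | 0 |
| $(1-z^2)\omega$ | 1.281568 | 0 | −1.231597 | −0.445714 | 0.25 | 0 |
| $L_0$ | −0.625408 | 1 | 0 | 0 | 0 | 0 |
| $L_1$ | −0.786313 | 1 | 1 | 0 | 0 | 0 |
| $L_2$ | −0.789731 | 1 | 2.250660 | 1.5 | 0 | 0 |
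| $L_3$ | 0.147666 | 1 | 2.877201 | 5.002200 | 2.5 | 0 |
| $L_4$ | 0.053787 | 1 | 2.581771 | 8.290879 | 10.943276 | 4.375 |
| $-\chi L_0$ | 0.028825 | 0 | 2.001762 | 4.007050 | 0 | 0 |
| $-\chi L_1$ | −0.052129 | 0 | 1.001762 | 4.007050 | 4.007050 | 0 |
| $-\chi L_2$ | 0.023304 | 0 | −0.248898 | 2.507050 | 9.018508 | 6.010575 |

Thus $\mathcal K_0=\sum_{i,j=0}^4K_{ij}N_i(z)N_j(z')$, where

$$K=\begin{pmatrix}
0.5631&1.3243&1.2528&0.4219&0.2353\\
1.3243&3.1144&2.9463&1.2306&0.5727\\
1.2528&2.9463&6.2545&6.0119&2.3022\\
0.4219&1.2306&6.0119&8.6148&3.8384\\
0.2353&0.5727&2.3022&3.8384&1.8714
\end{pmatrix}.$$

The Schur complement $\widetilde K_{ij}=K_{ij}-K_{0i}K_{0j}/K_{00}$, for $1\le i,j\le4$, is

$$\widetilde K=\begin{pmatrix}
0&0&0.2385&0.0193\\
0&3.4673&5.0733&1.7786\\
0.2385&5.0733&8.2987&3.6621\\
0.0193&1.7786&3.6621&1.7731
\end{pmatrix}.$$

*The zeros in this matrix are exact.* To see this, put $\Psi(u)=\int\mathcal K(u,u')\,d\nu_*(u')$. Averaging over the regular pentagon removes modes 1 to 4. So

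$$\Psi(u)=\int\mathcal K_0(z,z')\,d\nu_*(u')=\sum_{i=0}^4(K_{i0}n_0+K_{i1}n_1)N_i(z),\tag{19}$$

where $n_j=\int N_j\,d\nu_*$. Here $n_0>0>n_1$, and $n_j=0$ for $j\ge2$.

Let $u$ be near $u_i$. By Lemma 8, each function $Q(u,u_j)-2(u\cdot u_j)^+$ is smooth and nonnegative near $u_i$, and vanishes at $u_i$. Hence (14) gives

$$\int Q(u,u')\,d\nu_*(u')=2u\cdot\Lambda y_i+O(|u-u_i|^2).$$

By (16) and $\mathbb EYY^{\mathsf T}=I$,

$$2\tau\int t\;v(u)\cdot v(u')\,d\nu_*(u')=2\sqrt\tau\,(\Lambda^{1/2}u)\cdot v(u)=2u\cdot\Lambda y_i+O(|u-u_i|^2).$$

The last step uses that $\Lambda^{1/2}u_i$ is parallel to $v(u_i)$ and that $|v|$ has a maximum at $u_i$.

So $\Psi(u)=O(|u-u_i|^2)$. The polynomial (19) therefore vanishes at $1$ and doubly at $z_0$. This means that $K_{i0}n_0+K_{i1}n_1=0$ for $i=0,1,2$. Hence $\widetilde K_{11}=\widetilde K_{12}=0$, as claimed.

Now complete a second square, with pivot $\widetilde K_{22}$. Put $\psi_0=\sum_jK_{0j}N_j$ and $\psi_1=\sum_{j\ge2}\widetilde K_{2j}N_j$. Then

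$$\mathcal K_0=\frac{[\psi_0]}{K_{00}}+\frac{[\psi_1]}{\widetilde K_{22}}+(1-z)(1-z')\Big(\delta^2a(\delta)+\delta'^2a(\delta')+\delta^2\delta'^2\,b(\delta,\delta')\Big),$$

where

$$a(\delta)=0.2385+0.0193\,\delta,\qquad b(\delta,\delta')=0.876+1.060(\delta+\delta')+0.861\,\delta\delta'.$$

For $\delta,\delta'\in[-z_0,1-z_0]$ we have $a>0.22$. The function $b$ is affine in each variable, and its values at the four corners are $0.03$, $0.66$, $0.66$ and $2.15$. So $b>0$.

The first two terms of $\mathcal K_0$ are positive semidefinite, and the third is pointwise at least $0.2\,\Omega$. This proves the proposition. ∎

### 4.5. Conclusion and uniqueness

Put $Z=Q-2t^++0.2\,\Omega$. Lemma 8 gives $Z\ge0.19\,\Omega\ge0$. By Lemma 4 and Proposition 9, every aligned $X$ satisfies

$$2\tau-2\mathcal E(X)\ge\mathcal I(\mathcal K)+\mathcal I(Q-2t^+)\ge\mathcal I(Z)\ge0.\tag{20}$$

So $\max\mathcal E=\tau$. Together with (4) and §4.1, this proves Theorem 1. ∎

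We also need that **$Y$ is the only maximizer, up to an orthogonal transformation.** Suppose that equality holds throughout (20).

Then $Z$ vanishes on all pairs from the support of $\nu$, so this support lies at heights $z_0$ and $1$. When both points have height $z_0$, we have $Z=P-|t|$. By Lemma 5, the support points at that height lie on a regular pentagon, which we may take to be $u_1,\dots,u_5$.

The first Fourier coefficient of their five masses vanishes by (6). The second vanishes because (18) is positive definite. So the five masses are equal.

Next, equality forces $\int\psi_0\,d\nu=0$, and the same holds for $\nu_*$. Since $\psi_0(1)=K_{00}\ne0$, this fixes the ratio of hub mass to rim mass. So $\nu$ is a multiple of $\nu_*$, and $\mathcal E(X)=\tau$ gives $\nu=\nu_*$.

Finally, Lemma 4 gives $|CX|=1$ almost surely, where $C$ depends only on $\nu$. So the direction of $X$ determines its length, and $\nu$ determines the law of $X$.

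## 5. Proof of Theorem 3

Fix $k\in\{3,7,23\}$ and put $\tau=\tau_k$. Let $Y$ be the maximizer found above, with atoms $y_i$ and hemisphere measure $\nu_*$. No two atoms are orthogonal. The identities (14) also hold for $k=7$ and $k=23$, with

$$\Lambda=\tfrac1{27}\operatorname{diag}(17,5,\dots,5)\qquad\text{and}\qquad\Lambda=\tfrac1{275}\operatorname{diag}(163,28,\dots,28).$$

At the optimal weights, the $k$th eigenvalue of (1) is strictly larger than the next one. So the sum of the top $k$ eigenvalues is a smooth function of the weights near its maximum. Rounding the part sizes to integers therefore changes it by $O(n^{-2})$. This gives $\max S_k=\tau n-k-O(1/n)$.

The following function measures the contribution of a single vertex:

$$\Phi(x)=2\,\mathbb E(x\cdot Y)^+-x^{\mathsf T}\Lambda x.$$

**Lemma 10.** *We have $\Phi(x)\le\tau$, with equality exactly at the atoms of $Y$.*

*Proof.* By (14), $\Phi(\lambda y_i)=\tau(2\lambda-\lambda^2)$ for $\lambda\ge0$. This settles the rays through the atoms.

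Suppose that $x\cdot e\ge0$ and that $x$ lies on none of these rays. Put $u=x/|x|$, and let $Z$ be the kernel of (13) or (20). We claim that

$$\zeta:=\int Z(u,u')\,d\nu_*(u')>0.$$

Otherwise $u$ has height $z_0$ and satisfies (7) with every atom direction of that height. For $k=3$, this makes $u$ a vertex of the pentagon. For $k=7,23$, it produces one more equiangular line than Gerzon's bound allows.

For small $\kappa>0$, take $Y$ with probability $1-\kappa$ and $x$ with probability $\kappa$. Apply $\Sigma^{-1/2}$ to this vector, where $\Sigma=(1-\kappa)I+\kappa xx^{\mathsf T}$, and call the result $X_\kappa$.

This vector is admissible. It is also aligned, with axis tending to $e$, because $y_i\cdot e>0$, $x\cdot e\ge0$, and $x$ is an eigenvector of $\Sigma$. By (14),

$$\mathcal E(X_\kappa)=(1-\kappa)^2\operatorname{tr}(\Sigma^{-1}\Lambda)+2\kappa\,\mathbb E(x\cdot Y)^++O(\kappa^2)=\tau+\kappa\big(\Phi(x)-\tau\big)+O(\kappa^2).$$

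On the other hand, $Z$ is a nonnegative continuous function of $(t,z,z')$. So (13) or (20) gives

$$\mathcal E(X_\kappa)\le\tau-\kappa|x|\zeta+o(\kappa).$$

Hence $\Phi(x)<\tau$.

Finally, if $x\cdot e<0$, then $\Phi(x)=\Phi(-x)+2x\cdot\mathbb EY<\Phi(-x)\le\tau$. ∎

Now let $G_n$ maximize $S_k$ among graphs of order $n$. Define $M$, $x_1,\dots,x_n$ and $X_n=X_{G_n}$ as in (4). Maximality and (5) imply that

$$M_{ij}=1\ \text{ if }x_i\cdot x_j>0,\qquad M_{ij}=0\ \text{ if }x_i\cdot x_j<0.\tag{21}$$

This is the analogue of the adjacency criterion in [10].

We have $\mathcal E(X_n)\to\tau$. By compactness and uniqueness, we may apply orthogonal transformations so that $X_n\to Y$ in law. By (21), uniform integrability and the absence of orthogonal atoms,

$$\Lambda_n:=\frac1{n^2}\sum_{i,j}M_{ij}x_ix_j^{\mathsf T}\longrightarrow\Lambda\succ0.$$

The eigenvalue equations read $\Lambda_nx_i=\frac1n\sum_jM_{ij}x_j$. Their right sides have norm at most $\sqrt k$, so the $x_i$ are uniformly bounded. Moreover, the functions

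$$\Phi_n(x)=2\,\mathbb E(x\cdot X_n)^+-x^{\mathsf T}\Lambda_nx$$

converge to $\Phi$ uniformly on bounded sets.

Fix a vertex $i$ and an atom $y$. Form $G'$ from $G_n$ by joining $i$ to exactly those $j\ne i$ with $y\cdot x_j>0$. Replace $x_i$ by $y$, and multiply all the vectors by $\Sigma^{-1/2}$, where now $\Sigma=I+(yy^{\mathsf T}-x_ix_i^{\mathsf T})/n$. Applying (5) and expanding $\Sigma^{-1}$ to first order gives

$$0\ge S_k(G')-S_k(G_n)\ge\Phi_n(y)-\Phi_n(x_i)-O(1/n).$$

So $\Phi(x_i)\ge\tau-o(1)$, uniformly in $i$. By Lemma 10, every $x_i$ lies within $o(1)$ of an atom.

For large $n$, (21) now shows that $G_n$ is a blow-up of $\Gamma_k$. Its part proportions converge to the probabilities of the atoms. This proves Theorem 3. ∎

## 6. Concluding remarks

**Matrices.** Inequality (4) uses only that $0\le M_{ij}\le1$. So every symmetric $n\times n$ matrix with entries in $[0,1]$ satisfies $\lambda_1+\lambda_2+\lambda_3\le\tau_3n$, and $\lambda_1+\dots+\lambda_k\le T_kn$ for $k\ge7$.

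**Large $k$.** The improvement over Mohar's bound in Theorem 2 has the right order of magnitude for infinitely many $k$. For $k=4^j$ there are $k/2+1$ mutually unbiased orthonormal bases of $\mathbb R^k$ [3]. Choose $e$ in one of them. Scale each vector of the other $k/2$ bases by $\pm\sqrt k$ so that its inner product with $e$ is $1$, and let $X$ be uniform on the resulting vectors. Then

$$\mathbb EXX^{\mathsf T}=I,\qquad \mathbb EX=e,\qquad \mathbb E|X\cdot X'|=\Big(1-\frac2k\Big)\sqrt k+\frac2k.$$

By (3), (5) and Theorem 2, for these $k$,

$$\frac1{2\sqrt k}-O\Big(\frac1k\Big)\le\frac{1+\sqrt k}2-\tau_k\le\frac1{\sqrt k}.$$

**Open cases.** We do not determine $\tau_4$, $\tau_5$ or $\tau_6$. For $k\ge8$, Theorem 2 determines $\tau_k$ only when Gerzon's bound is attained.
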